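\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\def\cent#1#2{{\bf C}_{#1}(#2)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\title{Non-vanishing elements of arbitrary finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

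\begin{document}

\begin{abstract}
An element of a finite group is called non-vanishing if no irreducible character is zero on it. We show that such elements lie in the Fitting subgroup whenever the group does not involve $\Alt(7)$, and that in every finite group they lie in an absolutely bounded term of the generalised Fitting series.
\end{abstract}

\maketitle

\section{Introduction}

An element $x$ of a finite group $G$ is called \emph{non-vanishing} if $\chi(x)\neq 0$ for every irreducible complex character $\chi$ of $G$. Central elements have this property, and the basic problem is to decide how far from the centre such an element can lie.

Isaacs, Navarro and Wolf conjectured that the non-vanishing elements of a soluble group lie in its Fitting subgroup $\F(G)$ \cite{INW}. Moret\'o and Wolf placed them in the tenth term of the Fitting series \cite{MW} and Yang in the eighth \cite{Yang}. The conjecture was proved in 2026 by Yan and Zhang \cite{YZ} and by Rossi \cite{Rossi}. The problem for arbitrary groups was taken up by Dolfi, Navarro, Pacifici, Sanus and Tiep, who showed that a non-vanishing element lies in $\F(G)$ if its order is coprime to $6$ \cite{DNPST}. Some hypothesis is needed, since the $3$-cycles and the double transpositions are non-vanishing in $\Alt(7)$. Our first result says that this group accounts for every failure.

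\begin{theorem}\label{thm:A7}
If a finite group $G$ has no section isomorphic to $\Alt(7)$, then every non-vanishing element of $G$ lies in $\F(G)$.
\end{theorem}

For general $G$, it is not enough to replace $\F(G)$ by the generalised Fitting subgroup $\F^*(G)$, as the group $2^{11}{:}\mathrm{M}_{24}$ shows \cite{DNPST}. This leaves the problem of whether non-vanishing elements are confined to any fixed term of the generalised Fitting series. We solve it by describing their normal closures. Let $\R(N)$ denote the soluble radical of $N$ and let
$$\cE=\{\Alt(n)\mid n\geqslant 7\}\cup\{\mathrm{M}_{22},\mathrm{M}_{24},\mathrm{HS},\mathrm{Suz},\mathrm{Ru},\mathrm{Co}_1,\mathrm{Co}_3,\mathrm{B}\}.$$

\begin{theorem}\label{thm:main}
There is an absolute constant $c$ with the following property. Let $x$ be a non-vanishing element of a finite group $G$ and let $N=\langle x^G\rangle$. Then
\begin{enumerate}
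\item if $N$ is soluble, then $N$ is nilpotent;
\item $N/\R(N)$ is a direct product of members of $\cE$;
\item $\R(N)$ has Fitting height at most $c$.
\end{enumerate}
\end{theorem}

The following is an immediate consequence.

\begin{cor}\label{cor:height}
Every non-vanishing element of a finite group $G$ lies in $\F^*_{c+1}(G)$. If $\F(G)=1$, then it lies in $\F^*(G)$.
\end{cor}

To our knowledge, no absolute bound of this kind was previously known for insoluble groups. The two theorems are proved in Section~\ref{sec:last}, using the tools collected in Sections~\ref{sec:prelim} and~\ref{sec:main}. The proofs depend on the classification of finite simple groups.

Our strategy has a parallel in the work of Giudici, Morgan, Poto\v{c}nik and Verret on elusive groups \cite{GMPV}. They face an abelian normal subgroup that is covered by vertex-stabilisers. They embed the group in a wreath product and decide the question from the invariant code that it cuts out of the base group. Here the covering is the dual one: if $V$ is normal in $G$, then $\Irr(V)$ is covered by the fixed points of the conjugates of $x$. We again pass to a wreath product, and show that either the code in the base group is totally isotropic or the base group is large enough to carry a character vanishing at $x$. Their smallest example, in which $\FF_3^2$ is covered by the axes of the four reflections in a semidihedral group of order $16$, is also the basic obstruction here.

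Symplectic spaces are likewise central to \cite{YZ}, and we claim no novelty for that idea. We give a full proof of Theorem~\ref{thm:main}~(1) because the theorem of \cite{YZ,Rossi} assumes that $G$ itself is soluble. The dichotomy behind Lemma~\ref{lem:affected} is modelled on Babai's affected and unaffected points \cite{Babai}.

Our argument does not give the best constant, so we ask the following.

\medskip
\noindent
\textbf{Question.} \textit{What is the least $k$ such that the non-vanishing elements of every finite group $G$ lie in $\F^*_k(G)$?}
\medskip

Corollary~\ref{cor:height} shows that $k$ exists, and $2^{11}{:}\mathrm{M}_{24}$ shows that $k\geqslant 2$. We know of no example with $k>2$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Terminology}
All groups are finite, except for the algebraic groups in Lemma~\ref{lem:outer}. We set $\F_1^*(G)=\F^*(G)$ and $\F^*_{i+1}(G)/\F^*_i(G)=\F^*(G/\F_i^*(G))$. A group is \emph{semisimple} if it is a direct product of non-abelian simple groups, possibly none. A \emph{component} is a quasisimple subnormal subgroup. If $X$ acts on $\Delta$, then $X^\Delta$ is the induced group and $X_\delta$ is the stabiliser of $\delta$.

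Linear groups act on finite vector spaces over prime fields, and primitive linear groups are understood to be irreducible. A normal subgroup of a primitive linear group acts homogeneously. If it is abelian, then it is cyclic and acts semiregularly on the non-zero vectors.

For a prime $q$, an element is \emph{$q$-singular} if its order is divisible by $q$. An irreducible character of $q$-defect zero vanishes on all $q$-singular elements, and its constituents on a normal subgroup again have $q$-defect zero. For Clifford theory we refer to \cite{Isaacs}. We use without comment that a non-vanishing element remains non-vanishing in every quotient.

\subsection{A few results}
We begin with four elementary facts.

\begin{lemma}\label{lem:clifford}
Let $M\trianglelefteq G$, let $\chi\in\Irr(G)$ lie over $\theta\in\Irr(M)$ and suppose that $\chi(g)\neq0$. Then some conjugate $g'$ of $g$ fixes $\theta$, and the extensions of $\theta$ to $M\langle g'\rangle$ are non-zero at $g'$.
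\end{lemma}
\begin{proof}
Some irreducible constituent of $\chi_{M\langle g\rangle}$ is non-zero at $g$. It is not induced from a proper subgroup containing $M$, so it extends a conjugate of $\theta$. Any two extensions differ by a linear character.
\end{proof}

In particular, if $x$ is non-vanishing, then every irreducible character of a normal subgroup is fixed by a conjugate of $x$. Moreover, no irreducible character of $\langle x^G\rangle$ vanishes on all conjugates of $x$.

\begin{lemma}\label{lem:derived}
If $x$ is non-vanishing in $G$ and $N=\langle x^G\rangle$, then $N'=[N',G]$.
\end{lemma}
\begin{proof}
We may assume that $N'\leqslant\Z(G)$. Suppose that $z=[x,y]\neq1$ for some $y\in N$, and choose $\chi\in\Irr(G)$ with $z\notin\ker\chi$. Then $\chi(x)=\chi(xz)=\omega\chi(x)$ with $\omega\neq 1$, which is impossible. Hence $x\in\Z(N)$ and $N'=1$.
\end{proof}

\begin{lemma}\label{lem:cover}
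Let $\pi$ be an epimorphism from $X$ to a perfect group $S$. If several normal subgroups of $X$ each map onto $S$, then so does their intersection.
\end{lemma}
\begin{proof}
The intersection of two normal subgroups contains their commutator.
\end{proof}

The next lemma is a form of Arnold's lemma on coordinate Lagrangian subspaces \cite[\S41]{Arnold}.

\begin{lemma}\label{lem:arnold}
Let $C$ be a totally isotropic subspace of an orthogonal sum $Y_1\perp\cdots\perp Y_m$ of symplectic spaces over $\FF_2$, and let $a_i,b_i\in Y_i$ with $(a_i,b_i)=1$. Then there are $c_i\in\{a_i,b_i\}$ such that $C\cap\langle c_1,\ldots,c_m\rangle=0$.
\end{lemma}
\begin{proof}
Choose $I$ maximal such that $C\cap\langle a_i\mid i\in I\rangle=0$. Let $c_i=a_i$ for $i\in I$ and $c_i=b_i$ otherwise. A non-zero $v\in C\cap\langle c_1,\ldots,c_m\rangle$ would involve some $b_j$ with $j\notin I$. By maximality, some $v'\in C\cap\langle a_i\mid i\in I\cup\{j\}\rangle$ involves $a_j$. Then $(v,v')=1$, a contradiction.
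\end{proof}

We also need three results about characters of symmetric and simple groups.

\begin{lemma}\label{lem:cores}
For every prime $q$ and every $n\geqslant1$, we can write $n=n_1+n_2+n_3$ with $n_i\geqslant 0$ and $n_1>n_2$, so that each $\Sym(n_i)$ has an irreducible character of $q$-defect zero.
\end{lemma}
\begin{proof}
We need three $q$-cores of total size $n$ whose sizes are not all equal. If $q\geqslant5$, then there is a $q$-core of size $n$ \cite{GO}. If $q=2$, then the sizes of cores are the triangular numbers. By Gauss's theorem, $8n+3$ is a sum of three odd squares with greatest common divisor $1$, and these are not all equal. If $q=3$, then $(2a-1,2a-3,\ldots,1)$ and $(2d,2d-2,\ldots,2)$ are cores of sizes $a^2$ and $d(d+1)$. Writing $4n+1$ as a sum of three squares gives $n=a^2+b^2+d(d+1)$, and $a^2=d(d+1)$ only if both sides are zero.
\end{proof}

\begin{lemma}\label{lem:simple}
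Let $T$ be a non-abelian simple group not in $\cE$ and let $1\neq t\in T$. Then some irreducible character of $T$ vanishes on all $\Aut(T)$-conjugates of $t$.
\end{lemma}
\begin{proof}
By \cite[Corollary 2]{GO}, $T$ has an irreducible character of $q$-defect zero for every prime $q$, unless $q=2$ and $T$ is $\mathrm{M}_{12}$ or $\mathrm{J}_2$. It remains to consider $2$-elements in these two groups, for which we use \cite{Atlas}. In $\mathrm{M}_{12}$, a character of degree $120$ vanishes on the class $2A$, and a character of degree $16$ vanishes on all other non-trivial $2$-elements. In $\mathrm{J}_2$, the character of degree $36$ vanishes on $2B$, and that of degree $160$ vanishes on all other non-trivial $2$-elements. Both of the named classes are invariant under automorphisms.
\end{proof}

The following lemma is close to results on almost simple groups in \cite{DNPST} and \cite{MT}. We include a proof of the form we need.

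\begin{lemma}\label{lem:outer}
Let $S$ be a non-abelian simple group, let $O\leqslant\Out(S)$ and let $1\neq t\in\F(O)$. Then some $\theta\in\Irr(S)$ is fixed by no $O$-conjugate of $t$.
\end{lemma}
\begin{proof}
We may assume that $t$ has prime order. Every outer automorphism of $S$ moves a conjugacy class \cite[Theorem C]{FS}, and hence moves an irreducible character. This settles the case $\langle t\rangle\trianglelefteq O$. We may therefore assume that $\Out(S)$ is non-abelian, so that $S$ has type $A_l$ with $l\geqslant2$, $D_l$ with $l\geqslant 4$, or $E_6$, possibly with a twist of order two.

Write $S=\mathbf{G}^F/\Z(\mathbf{G}^F)$ with $\mathbf{G}$ simply connected, defined over the field of order $q=p^f$. Let $\rho$ be the diagram symmetry induced by $F$ and let $\delta\in\{1,2\}$ be its order. By \cite{Steinberg}, the values of the fundamental characters identify the semisimple classes of $\mathbf{G}^F$ with the tuples $(c_1,\ldots,c_l)$ over $\overline{\FF}_p$ satisfying $c_{\rho(i)}=c_i^q$. Diagonal automorphisms fix these classes, graph automorphisms permute the coordinates, and field automorphisms raise them to a power of $p$. Multiplication by a central element $z$ multiplies $c_i$ by $\omega_i(z)$, where $\omega_i$ is the fundamental weight. Let $\Delta\leqslant\Out(S)$ be the group of diagonal outer automorphisms.

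Suppose that $t\in\Delta$. As $\langle t\rangle$ is not normal, $\Delta$ is non-cyclic of order $4$ and $S$ has untwisted type $D_l$. The group $S.\Delta$ is of adjoint type and is dual to $\mathbf{G}^F$. The class with all coordinates zero is invariant under multiplication by the centre. The corresponding semisimple character of $S.\Delta$ is therefore fixed under multiplication by each of the four linear characters of $\Delta$ \cite[Proposition 13.30]{DM}. Its restriction to $S$ has norm $4$ and is multiplicity-free \cite{Lusztig}. Thus $\Delta$ has a regular orbit on $\Irr(S)$, as required.

Now suppose that $t\notin\Delta$. The group $\Out(S)/\Delta$ is abelian, except in untwisted type $D_4$, where it is $\mathrm{C}_f\times\Sym(3)$. If $t$ projects to a $3$-cycle there, then every conjugate of $t$ permutes a certain triple of unipotent characters cyclically \cite[Theorem 2.5]{Malle}. If $t$ projects to a transposition, then $O$ projects to a group of order $2$, since $t\in\F(O)$. We may thus assume that all $O$-conjugates of $t$ lie in $t\Delta$, and it suffices to show that $t$ moves a $\Delta$-orbit on $\Irr(S)$.

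Suppose that it does not. By Brauer's permutation lemma, $t$ fixes every $\Delta$-orbit on conjugacy classes. Hence the product $\sigma$ of a field and a graph automorphism that represents $t\Delta$ maps every semisimple class of $\mathbf{G}^F$ to a central translate. If $\delta=1$ and $\sigma$ moves a node $i$, this fails for a tuple supported on $i$. So, after replacing $\sigma$ by a power, it raises coordinates to the power $p^j$, where $j$ is a proper divisor of $\delta f$.

Regard ${}^2A_3$ as ${}^2D_3$ and use Bourbaki's numbering. Let $i=2$ in types $A_l$ and ${}^2A_l$, let $i=1$ in type $D_l$, let $i=l$ in type ${}^2D_l$, and let $i=3$ in types $E_6$ and ${}^2E_6$. Consider the tuple in which $c_i$ is a generator $\xi$ of $\FF_{q^\delta}^\times$ and all coordinates outside $\{i,\rho(i)\}$ equal $1$. We obtain a central element $z$ with $\omega_i(z)=\xi^{p^j-1}$ and $\omega_k(z)=1$ for $k\notin\{i,\rho(i)\}$. The second condition forces $z=1$, except that it only gives $z^2=1$ in type ${}^2D_l$ and $z^3=1$ in type ${}^2A_2$. However, $\xi^{p^j-1}\neq1$, and its order is at least $q+1$ when $\delta=2$. As $q\geqslant3$ in type ${}^2A_2$, this is a contradiction.
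\end{proof}

\subsection{Basic groups}
We now define the groups to which the problem reduces.

\begin{defn}
A group $G$ is \emph{basic} if it has a unique minimal normal subgroup $V$ and either $V$ is non-abelian, or $G=V\rtimes H$ with $H$ acting faithfully and irreducibly on $V$. A \emph{system} is a $G$-invariant set of non-trivial subgroups of $V$ whose direct product is $V$. For a system $\cB$, let $\kappa(\cB)$ be the number of orbits of $G_\beta$ on $\Irr(\beta)$, where $\beta\in\cB$.\hfill$\diamond$
\end{defn}

A basic group is transitive on each system. For any group $G$, the quotient $G/\Phi(G)$ is a subdirect product of primitive permutation groups, and hence of basic groups.

We use two facts about a primitive permutation group of degree $n$ that does not contain $\Alt(n)$. Its points can be coloured with at most four colours so that only the identity preserves the colouring \cite{Dolfi,Seress}. If $n>32$, then two colours suffice \cite{Seress}.

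\section{Some subgroups of wreath products}\label{sec:main}

The following notation is used in this section and the next.

\begin{notation}\label{not}
Let $G$ be a basic group with minimal normal subgroup $V$, let $x\neq1$ be non-vanishing in $G$ and let $N=\langle x^G\rangle$, so that $V\leqslant N$. Fix a maximal chain of systems $\cB_0=\{V\},\cB_1,\ldots,\cB_e$, each refining the previous one. The stabiliser of a member of $\cB_{i-1}$ acts primitively on the members of $\cB_i$ that it contains.

If $V$ is non-abelian, then $\cB_e$ consists of its simple factors. If $V$ is abelian and $\gamma\in\cB_e$, then $G_\gamma$ induces a primitive linear group $\Pi$ on $W=\Irr(\gamma)$.

A \emph{moving pair of degree $n$} is a pair $(\cA,\cB)$ of systems such that $\cB_e$ refines $\cB$, each member of $\cA$ is a product of $n$ members of $\cB$, and $N^\cA=1\neq N^\cB$. It is \emph{natural} if $N^\cB$ is the direct product, over $A\in\cA$, of the alternating groups on the members of $\cB$ in $A$. If $N^{\cB_e}\neq1$, then exactly one of the pairs $(\cB_{i-1},\cB_i)$ is moving, and we call it the \emph{first} moving pair.\hfill$\diamond$
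\end{notation}

Suppose that each member of $\cB$ contains $u$ members of $\cB_e$. Counting non-trivial coordinates shows that $\kappa(\cB)\geqslant u+1$. If $V$ is abelian, then $\Pi$ has at most $\kappa(\cB)$ orbits on $W$. If $V$ is non-abelian, then $\kappa(\cB)\geqslant4$, because an insoluble group has at least four character degrees \cite[Theorem 12.15]{Isaacs}.

\begin{lemma}\label{lem:colour}
Assume Notation~\ref{not}, let $(\cA,\cB)$ be a moving pair and let $A\in\cA$. Every $\theta\in\Irr(A)$ is fixed by an element of $N$ that moves some member of $\cB$ in $A$. In particular, every colouring of these members with at most $\kappa(\cB)$ colours is preserved by a non-trivial permutation induced by $N$.
\end{lemma}
\begin{proof}
Suppose that $\theta$ is a counterexample. Form a character of $V$ by taking one $G$-conjugate of $\theta$ for each member of $\cA$. By Lemma~\ref{lem:clifford}, some conjugate of $x$ fixes this character. That conjugate acts trivially on $\cB$, so $N^\cB=1$, a contradiction. For the last claim, use the $G$-orbits on $\bigcup_{\beta\in\cB}\Irr(\beta)$ as colours.
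\end{proof}

The next two lemmas concern primitive linear groups. Groups like those in the first were studied in detail by Wolf \cite{Wolf}, and the second rests on a standard fixed-space count.

\begin{lemma}\label{lem:small}
Let $\Pi$ be a primitive linear group on $W$, let $r$ be a prime and let $Q\neq1$ be a normal $r$-subgroup of $\Pi$. Suppose that $Q$ has no regular orbit on $W$ and is generated by the stabilisers in $Q$ of non-zero vectors. Then $r=2$ and $Q'$ is cyclic and non-trivial. Moreover, if $Z/\Phi(Q')$ is the centre of $Q/\Phi(Q')$, then there are $u,v\in W$ and $a,b\in Q$ with
$$Q_uZ=\langle a\rangle Z,\qquad Q_vZ=\langle b\rangle Z,\qquad [a,b]\notin\Phi(Q').$$
\end{lemma}
\begin{proof}
Every characteristic abelian subgroup of $Q$ is cyclic. By a theorem of P.~Hall \cite[Theorem 5.4.9]{Gorenstein}, $Q$ is a central product $E\circ R$, where $E$ is extraspecial or trivial and $R$ is cyclic or a $2$-group of maximal class and order at least $16$. The stabiliser of a non-zero vector meets the cyclic groups $\Phi(Q)$ and $\Z(Q)$ trivially, so it is elementary abelian.

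Suppose first that $R$ is cyclic. Choose $u\neq0$ with $|Q_u|$ minimal and let $1\neq a\in Q_u$. Then $a$ is not central, $Q'=\langle z\rangle$ has order $r$, and $W=W_0\oplus\cdots\oplus W_{r-1}$ with $W_j=\cent W{az^j}$. The group $Q/\cent Qa$ permutes these summands regularly.

The same argument shows that each non-trivial $g\in Q_u$ has a fixed space of dimension $(\dim W)/r$. That space contains $u\in W_0$, so it cannot contain $W_1$. Thus the abelian group $Q_u$ acts faithfully and coprimely on $W_1$, and has a regular vector $w\in W_1$. Let $v=u+w$. Then $Q_v\cap\cent Qa=1$. Since $Q_v\neq1$, it has order $r$ and permutes the summands transitively. As $v$ has only two non-zero coordinates, $r=2$. By minimality $Q_u=\langle a\rangle$, and $Q_v=\langle b\rangle$ with $[a,b]=z$.

Now let $R=\langle\rho,\tau\rangle$ have maximal class, with $\langle\rho\rangle$ of index $2$. Then $Q'=\langle\rho^2\rangle$, $Z=E\langle\rho^2\rangle$ and $Q/Z$ is a Klein four-group. The coset $Z\rho$ contains no involution. Hence the stabiliser of a non-zero vector maps to $1$, $\langle Z\tau\rangle$ or $\langle Z\tau\rho\rangle$. The last two both occur, since these stabilisers generate $Q$. Take $a=\tau$ and $b=\tau\rho$.
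\end{proof}

\begin{lemma}\label{lem:large}
There is an absolute constant $b$ with the following property. Let $\Pi$ be a primitive linear group with $\kappa$ orbits on $W$. Then $\Pi$ has a possibly empty family of normal subgroups $\Pi_r$, each of index at most $\kappa$ and each containing the stabiliser of a vector, such that the following hold.
\begin{enumerate}
\item A soluble normal subgroup of $\Pi$ that lies in every $\Pi_r$ has Fitting height at most $b$.
\item Let $X\trianglelefteq\Pi$ with $X/\R(X)$ semisimple, and let $\pi$ map $X$ onto a non-abelian simple group $S$ with $|S|>\max(b,\kappa)$. Then $X$ has a unique component $L$ with $\pi(L)=S$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Z$ be a maximal abelian normal subgroup of $\Pi$, let $C=\cent\Pi Z$ and let $F=\F(C)$. Then $Z=\Z(F)$ is cyclic and $\Pi/C$ is abelian. By Hall's theorem, each Sylow subgroup of $F$ is the central product of a cyclic group and an extraspecial or trivial group. Thus the Sylow $r$-subgroup $E_r/Z$ of $F/Z$ is elementary abelian, of order $d_r^2$ say.

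Let $K=\cent C{F/Z}$. An automorphism of $F$ that centralises $Z$ and $F/Z$ is inner, so $K=F\cent CF$. The Fitting subgroup of $\cent CF$ is the central subgroup $Z$. Hence $\R(\cent CF)=Z$ and $\R(K)=F$.

Fix $r$ with $d=d_r>1$ and let $U$ be an irreducible $E_r$-submodule of $W$. It is faithful, and is absolutely irreducible of dimension $d$ over the field generated by $Z$. Let $s$ be the order of this field, and let $\Gamma$ be the group induced on $U$ by its stabiliser in $\Pi$. We have $|\GL(E_r/Z)|\leqslant d^{4\log_2d}$, and therefore
$$|\Gamma|\leqslant s\,|\Aut(E_r)|\leqslant s^2d^{2+4\log_2d}.$$
There is an absolute constant $d_0$ such that the right-hand side is less than $s^{d/4}=|U|^{1/4}$ whenever $d\geqslant d_0$. For each prime $r$ with $d_r\geqslant d_0$, let $\Pi_r=\cent\Pi{E_r/Z}$.

A non-central element of $E_r$ is conjugate to a non-trivial scalar multiple of itself, so it fixes at most $|U|^{1/2}$ vectors of $U$. If $g\in\Gamma$ does not centralise $E_r/Z$, then some such element is a product of $g^{-1}$ and a conjugate of $g$. Hence $g$ fixes at most $|U|^{3/4}$ vectors. It follows that some non-zero $w\in U$ is fixed by no such $g$. An element of $\Pi$ that maps a non-zero vector of $U$ into $U$ stabilises $U$. Therefore $\Pi_w\leqslant\Pi_r$ and
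$$\kappa\geqslant|U|/|\Gamma|\geqslant|\GL(E_r/Z)|\geqslant|\Pi:\Pi_r|.$$

Let $\Pi_0$ be the intersection of the $\Pi_r$, or $\Pi$ if there are none. Then $\Pi_0/K$ embeds in the direct product of $\Pi/C$ and the groups $\GL(E_r/Z)$ with $d_r<d_0$. The product of the latter groups has absolutely bounded order, which gives (1).

For (2), each $X\cap\Pi_r$ maps onto $S$, so $X\cap\Pi_0$ does by Lemma~\ref{lem:cover}. If $b$ is large enough, then so does $X\cap K$. The last term of the derived series of $X\cap K$ lies in $\cent CF$. It is thus a perfect central extension of a semisimple group, that is, a product of components. One of these maps onto $S$, and only one does because distinct components commute.
\end{proof}

We turn to alternating top groups. Recall that $(D\wr\Alt(n))'$, for $n\geqslant 5$, consists of the elements $(d_1,\ldots,d_n)\sigma$ with $d_1\cdots d_n\in D'$.

\begin{lemma}\label{lem:closure}
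Let $n\geqslant5$ and let $K\leqslant Y^n$ be normalised by $\Alt(n)$ and project onto the first factor $Y$. Let $D$ be the normal closure in $Y$ of the elements $y_i^{-1}y_j$ with $(y_1,\ldots,y_n)\in K$. Then the normal closure $M$ of $\Alt(n)$ in $K\rtimes\Alt(n)$ is $(D\wr\Alt(n))'$.
\end{lemma}
\begin{proof}
The group $M$ is perfect and lies in $D\wr\Alt(n)$, so it lies in the derived subgroup. Consider the elements of $M\cap Y^n$ supported on $\{1,2,3\}$. Their first coordinates form a normal subgroup of $Y$. The commutators of elements of $K$ with $(1\,2\,3)$ show that this subgroup is $D$. Taking a further commutator with $(1\,4\,5)$ gives, for every $d\in D$, an element of $M$ with one coordinate $d$, one coordinate $d^{-1}$ and all others trivial. Together with $\Alt(n)$, these elements generate $(D\wr\Alt(n))'$.
\end{proof}

\begin{lemma}\label{lem:character}
Let $n\geqslant5$, let $q$ be a prime, let $D\trianglelefteq Y$ and let $M=(D\wr\Alt(n))'$. Suppose that $\theta_1=1_D,\theta_2,\theta_3\in\Irr(D)$ lie in distinct $Y$-orbits and that $\theta_3(1)>1$. Then there is $\zeta\in\Irr(M)$ with the following property. If $z=(y_1,\ldots,y_n)\sigma\in Y\wr\Alt(n)$ fixes $\zeta$, all the cosets $y_iD$ are equal and $\sigma$ is $q$-singular, then the extensions of $\zeta$ to $M\langle z\rangle$ vanish at $z$.
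\end{lemma}
\begin{proof}
Take $n_1,n_2,n_3$ from Lemma~\ref{lem:cores}. The group
$$J=(\Sym(n_1)\times\Sym(n_2)\times\Sym(n_3))\cap\Alt(n)$$
has an irreducible character $\psi$ of $q$-defect zero. The character $\theta_1^{\otimes n_1}\otimes\theta_2^{\otimes n_2}\otimes\theta_3^{\otimes n_3}$ of $D^n$ has a standard extension $\hat\theta$ to its inertia group $D^n\rtimes J$. Let $\zeta^*$ be the irreducible character of $D\wr\Alt(n)$ induced from $\hat\theta\psi$, and let $\zeta=\zeta^*_M$.

Let $z$ be an element with all $y_i\in yD$. Suppose that $(\zeta^*)^z=\zeta^*\mu$ for a linear character $\mu$ of $(D\wr\Alt(n))/M\cong D/D'$. Restricting to $D^n$, we see that the characters $\theta_j^y$ and the characters $\theta_j\mu$, each taken $n_j$ times, form the same multiset. Since $n_1>n_2$ and $\theta_3$ is not linear, the most frequent linear character is $1_D$ in the first multiset and $\mu$ in the second. Hence $\mu=1$, and $\theta_j^y=\theta_j$ whenever $n_j>0$.

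The case $z=1$ shows that $\zeta$ is irreducible. If $z$ fixes $\zeta$, then such a $\mu$ exists by Gallagher's theorem. So the characters $\theta_j$ with $n_j>0$ extend to $D\langle y\rangle$. Repeating the construction with these extensions gives an extension of $\zeta^*$ to $D\langle y\rangle\wr\Alt(n)$. By the formula for induced characters, it vanishes on every element whose image in $\Alt(n)$ is $q$-singular.
\end{proof}

\begin{lemma}\label{lem:affected}
Assume Notation~\ref{not}, let $(\cA,\cB)$ be a natural moving pair of degree $n\geqslant9$ and let $\beta\in\cB$. Then $\cent N\beta^{\cB}\neq(N_\beta)^{\cB}$.
\end{lemma}
\begin{proof}
Suppose that equality holds for one, and hence every, $\beta\in\cB$. Let $\Omega$ be the disjoint union of copies $\Omega_\beta$ of the sets $\beta\in\cB$. If $V$ is non-abelian, let $G$ act on $\Omega$ by conjugation. If $G=V\rtimes H$, let $H$ act by conjugation and let $V$ act on $\Omega_\beta$ by translation through its projection to $\beta$. Both actions are faithful. In both, the pointwise stabiliser of $\Omega_\beta$ in $N$ induces $(N_\beta)^\cB$ on $\cB$.

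Fix $A=\beta_1\times\cdots\times\beta_n\in\cA$ and write $\Omega_i=\Omega_{\beta_i}$. Let $I$ be a set of five of the $\beta_i$ and let $N_I$ be the preimage in $N$ of $\Alt(I)\leqslant N^\cB$. For each $\beta\in\cB\setminus I$, the kernel of $N_I$ on $\Omega_\beta$ maps onto $\Alt(I)$. By Lemma~\ref{lem:cover}, every even permutation of $I$ is induced by an element of $N$ supported on $\bigcup_{\beta\in I}\Omega_\beta$.

Take two sets $I$ meeting in a single $\beta_i$, and such an element for each, both moving $\beta_i$. Their supports meet exactly in $\Omega_i$. Their commutator therefore has order $3$, permutes three of the sets $\Omega_j$ cyclically and fixes all other points. Call such an element a \emph{triple cycle}. By conjugation, $N$ contains a triple cycle on any three of the $\Omega_j$.

Say that a copy of $\Alt(m)$ in $N$ is \emph{standard} if it is supported on $\Omega_1\cup\cdots\cup\Omega_m$ and, for some identification of this set with $\Omega_1\times\{1,\ldots,m\}$, acts by permuting second coordinates. A triple cycle gives a standard $\Alt(3)$. A standard $\Alt(m)$ and a triple cycle on $\Omega_m,\Omega_{m+1},\Omega_{m+2}$ generate a standard $\Alt(m+2)$. A standard $\Alt(5)$ contains a standard $\Alt(4)$. Hence $N$ contains a standard $\Alt(n)$.

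The group induced by $N$ on $\Omega_1\cup\cdots\cup\Omega_n$ now has the form $K\rtimes\Alt(n)$ of Lemma~\ref{lem:closure}, where $Y=(N_{\beta_1})^{\Omega_1}$. The normal closure of the standard $\Alt(n)$ in $N$ is thus $M_A=(D\wr\Alt(n))'$, and it is supported on $\Omega_1\cup\cdots\cup\Omega_n$. Since $\beta_1\leqslant N$, we have $\beta_1\leqslant D$ and $\beta_1\trianglelefteq Y$.

We claim that $D$ has characters $\theta_2,\theta_3$ as in Lemma~\ref{lem:character}. If $V$ is non-abelian, take characters lying over two non-linear characters of $\beta_1$ of different degrees.

Let $V$ be abelian and suppose that $D=\beta_1$. Then $M_AV/V$ is a simple normal subgroup of $N/V$. It centralises the members of $\cA$ other than $A$ and, being standard, fixes a non-zero vector of $A$. Distinct $H$-conjugates of this subgroup commute, so there is exactly one for each member of $\cA$. Together they generate a non-trivial normal subgroup of $H$ with a non-zero fixed vector in $V$, which is impossible. Hence $D>\beta_1$. As $Y$ consists of affine maps, $D$ does not centralise $\beta_1$. Let $\theta_2$ be a non-trivial irreducible character of $D/\beta_1$, and let $\theta_3$ lie over a character of $\beta_1$ that is not $D$-invariant. This proves the claim.

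Let $q$ be a prime dividing the order of $x$ on $\cB$. For each $A\in\cA$, take $\zeta_A\in\Irr(M_A)$ from Lemma~\ref{lem:character}. Let $\zeta$ be their product, an irreducible character of $M=\prod_AM_A\trianglelefteq N$. Suppose that $g\in N$ fixes $\zeta$ and is $q$-singular on $\cB$. Extending each $\zeta_A$ separately gives an extension of $\zeta$ to $M\langle g\rangle$, and one of its factors vanishes at $g$. By Lemma~\ref{lem:clifford}, an irreducible character of $N$ lying over $\zeta$ vanishes on every element that is $q$-singular on $\cB$. These elements include all $G$-conjugates of $x$, which is a contradiction.
\end{proof}

\begin{theorem}\label{thm:natural}
There is an absolute constant $n_0\geqslant32$ with the following property. Assume Notation~\ref{not} and let $(\cA,\cB)$ be a natural moving pair of degree $n$.
\begin{enumerate}
\item If $V$ is non-abelian, then $n\leqslant8$.
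\item If $V$ is abelian and $N/\R(N)$ is semisimple, then $n\leqslant n_0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $n\geqslant9$, let $A=\beta_1\times\cdots\times\beta_n\in\cA$ and let $X=N_{\beta_1}$. Then $X^\cB\cong\Alt(n-1)\times\Alt(n)^{|\cA|-1}$. By Lemma~\ref{lem:affected}, the projection $\pi$ of $X$ onto one of these simple factors, say $S$, is trivial on $\cent X{\beta_1}$.

Some colouring with $n-1$ colours has trivial stabiliser in $\Alt(n)$, so $\kappa(\cB)\leqslant n-2$ by Lemma~\ref{lem:colour}. Thus $\beta_1$ contains at most $n-3$ members of $\cB_e$. The kernel $X_0$ of the action of $X$ on these members therefore maps onto $S$. If $V$ is non-abelian, then $X_0/\beta_1\cent{X}{\beta_1}$ is soluble, because outer automorphism groups of simple groups are soluble. As $\pi(\beta_1)=1$, this is a contradiction, and (1) follows.

Now assume the hypotheses of (2), with $n$ large. By Lemma~\ref{lem:cover}, there is $\gamma\in\cB_e$ in $\beta_1$ such that $\pi$ is trivial on $\cent{X_0}\gamma$. So $\pi$ induces an epimorphism from $X_0^W\trianglelefteq\Pi$ to $S$, where $W=\Irr(\gamma)$. The group $N^\cB$ is a direct factor of $N/\R(N)$. Hence $X$, and with it $X_0^W$, is semisimple modulo its soluble radical. By Lemma~\ref{lem:large}~(2), $X_0^W$ has a unique component $L$ with $\pi(L)=S$.

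Let $U$ be a non-trivial irreducible $L$-submodule of $W$, regarded as a vector space over $k=\mathrm{End}_L(U)$. The group $S\cong L/\Z(L)$ acts on the set $P$ of one-dimensional $k$-subspaces of $U$. A non-trivial projective representation of $\Alt(m)$, with $m\geqslant9$, has degree at least $m-2$ \cite[Proposition 5.3.7]{KL}. Thus $\dim_kU\geqslant n-3$.

Suppose that $h\in X$ maps a non-zero vector of $U$ into $U$. Then $h$ stabilises $W$ and normalises $L$, so it stabilises $U$. If $\ell\in L$ satisfies $\pi(\ell)=\pi(h)$, then $h^W\ell^{-1}$ centralises $L/\Z(L)$ and hence $L$. It therefore acts on $U$ as a scalar, and $h$ acts on $P$ in the same way as $\pi(h)$.

Choose $g_i\in N$ mapping $\beta_1$ to $\beta_i$ and fixing every member of $\cB$ outside $A$. Given non-zero $w_1,\ldots,w_n\in U$, consider $\sum_iw_i^{g_i}\in\Irr(A)$. By Lemma~\ref{lem:colour}, it is fixed by some $g\in N$ that induces a permutation $\sigma\neq1$ of the $\beta_i$. The element $h_i=g_i\,g\,g_{i^\sigma}^{-1}\in X$ maps $w_i$ to $w_{i^\sigma}$, so
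\begin{equation}\label{eq:points}
\langle w_i\rangle^{\pi(h_i)}=\langle w_{i^\sigma}\rangle\qquad(1\leqslant i\leqslant n).
\end{equation}
We now choose the $w_i$ so that this cannot happen.

Suppose that $S$ is the factor $\Alt(n-1)$. Then $\pi(h_i)$ depends only on $i$ and $\sigma$. If $\sigma$ has $n-j$ cycles, then at most $|P|^{n-j}$ tuples in $P^n$ satisfy (\ref{eq:points}). There are at most $\binom n2^j$ such permutations, and $|P|\geqslant2^{n-3}-1>n^2$. The proportion of tuples satisfying (\ref{eq:points}) for some $\sigma\neq1$ is therefore less than $\sum_{j\geqslant1}2^{-j}=1$, a contradiction.

Otherwise, $S$ is the factor belonging to another member of $\cA$, and $\pi(h_i)$ does not depend on $i$. Then $\sigma$ is induced by a linear map of $U$. For large $n$, a random graph with $n$ edges on $\lceil2\sqrt n\rceil$ vertices is almost surely $3$-connected and has no non-trivial automorphism \cite[Chapters 7 and 9]{Bollobas}. Assign linearly independent vectors $e_a\in U$ to the vertices of such a graph, and let the $w_i$ be the vectors $e_a-e_{a'}$, one for each edge $\{a,a'\}$. Then $\sigma$ is an automorphism of the cycle matroid. By Whitney's theorem \cite{Whitney}, it is induced by an automorphism of the graph. Hence $\sigma=1$, a contradiction.
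\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:A7}}\label{sec:last}

We treat the three parts of Theorem~\ref{thm:main} in order, repeating each statement.

\medskip
\noindent\textbf{Theorem~\ref{thm:main} (1).} \emph{If $x$ is non-vanishing in $G$ and $N=\langle x^G\rangle$ is soluble, then $N$ is nilpotent.}
\begin{proof}
Let $G$ be a counterexample of minimal order. Since $N$ is nilpotent whenever $N\Phi(G)/\Phi(G)$ is, $G$ is basic. Assume Notation~\ref{not}. Then $V$ is abelian, and $N/V$ is a non-trivial nilpotent normal subgroup of $H=G/V$.

Suppose that $N^{\cB_e}\neq1$, and consider the first moving pair $(\cA,\cB)$. On the members of $\cB$ in a given $A\in\cA$, the group $N$ induces a non-trivial nilpotent normal subgroup of a primitive group. Such a subgroup is regular. Giving one point a colour of its own then contradicts Lemma~\ref{lem:colour}. Hence $N^{\cB_e}=1$.

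Let $E\neq1$ be the Sylow $r$-subgroup of $N/V$ for some prime $r$, and let $t$ be the $r$-part of $xV$. Then $E=\langle t^H\rangle$, and $E'=[E',H]$ by Lemma~\ref{lem:derived}. By Lemma~\ref{lem:clifford}, every element of $\Irr(V)$ is fixed by a conjugate of $t$.

For $\gamma\in\cB_e$, let $Q_\gamma\neq1$ be the group induced by $E$ on $\Irr(\gamma)$. These groups are permuted transitively by $H$. They have no regular orbit, since otherwise $E$ would have one on $\Irr(V)$. Some conjugate of $t$, and hence every conjugate, fixes an element of $\Irr(V)$ with all coordinates non-trivial. Thus $Q_\gamma$ is generated by stabilisers of non-zero vectors. Lemma~\ref{lem:small} shows that $r=2$ and provides $Z_\gamma,u_\gamma,v_\gamma,a_\gamma,b_\gamma$.

Let $\varepsilon_\gamma$ be the unique epimorphism from $Q_\gamma'$ to $\FF_2$. The form $\varepsilon_\gamma([g,h])$ makes $Q_\gamma/Z_\gamma$ a symplectic space over $\FF_2$. The homomorphism $\sum_\gamma\varepsilon_\gamma\colon E'\to\FF_2$ is $H$-invariant, so it is trivial on $[E',H]=E'$. This says that the image $C$ of $E$ in the orthogonal sum of the spaces $Q_\gamma/Z_\gamma$ is totally isotropic.

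Choose $c_\gamma\in\{a_\gamma,b_\gamma\}$ as in Lemma~\ref{lem:arnold}. Let $\theta\in\Irr(V)$ have $\gamma$-coordinate $u_\gamma$ if $c_\gamma=a_\gamma$, and $v_\gamma$ otherwise. The stabiliser $E_\theta$ has trivial image in $C$, and it contains a conjugate of $t$. The kernel of $E\to C$ is normal in $H$, so it equals $E$. Hence $Q_\gamma=Z_\gamma$, contradicting $Q_\gamma'\neq1$.
\end{proof}

This has two consequences for basic groups.

\begin{lemma}\label{lem:inner}
Assume Notation~\ref{not}. If $V$ is non-abelian and $N^{\cB_e}=1$, then $N=V$.
\end{lemma}
\begin{proof}
The group $N/V$ embeds in a product of outer automorphism groups of simple groups. It is therefore soluble, and hence nilpotent by Theorem~\ref{thm:main}~(1). Suppose that $x$ induces a non-trivial outer automorphism $t$ on some $S\in\cB_e$. Then $t\in\F(O)$, where $O$ is the image of $G_S$ in $\Out(S)$. Take $\theta\in\Irr(S)$ from Lemma~\ref{lem:outer}, and form a character of $V$ using one $G$-conjugate of $\theta$ on each simple factor. Every conjugate of $x$ moves some coordinate of this character, contrary to Lemma~\ref{lem:clifford}.
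\end{proof}

\begin{lemma}\label{lem:giant}
Assume Notation~\ref{not}. Suppose that the first moving pair has degree $n\geqslant5$ and that the corresponding primitive group contains $\Alt(n)$. Then $n=7$ or $n\geqslant9$, and there is a natural moving pair of degree $n$.
\end{lemma}
\begin{proof}
Let $(\cA,\cB)$ be the first moving pair and let $J=(N^\cB)'$. This is a subdirect subgroup of $\Alt(n)^{\cA}$. It is therefore a direct product of diagonal copies of $\Alt(n)$ whose supports partition $\cA$, and it is a minimal normal subgroup of $G^\cB$. The group $N^\cB$ normalises each simple factor of $J$ and meets $\cent{G^\cB}J$ trivially. Applying Lemma~\ref{lem:inner} to $G^\cB/\cent{G^\cB}J$ gives $N^\cB=J$.

If $n\in\{5,6,8\}$, then $\Alt(n)$, and hence $J$, has a character of $q$-defect zero for every prime $q$. One of these would vanish on all conjugates of the image of $x$. So $n=7$ or $n\geqslant9$, and in particular all transitive actions of $\Alt(n)$ of degree $n$ are equivalent.

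For each simple factor $T$ of $J$, form the product of the members of $\cA$ in its support. For each subgroup of index $n$ in $T$, form the product of the members of $\cB$ that it fixes within that support. These products give two systems, which form a natural moving pair.
\end{proof}

\noindent\textbf{Theorem~\ref{thm:main} (2).} \emph{If $x$ is non-vanishing in $G$ and $N=\langle x^G\rangle$, then $N/\R(N)$ is a direct product of members of $\cE$.}
\begin{proof}
Assume Notation~\ref{not}, with $V$ non-abelian. We claim that $N=V$. If not, then by Lemma~\ref{lem:inner} there is a first moving pair, of degree $n$ say. At least four colours are available in Lemma~\ref{lem:colour}, so $n\geqslant5$ and the corresponding primitive group contains $\Alt(n)$. By Lemma~\ref{lem:giant} and Theorem~\ref{thm:natural}~(1), there is a natural moving pair $(\cA,\cB)$ of degree $7$.

A simple factor $S$ of $V$ has a non-trivial irreducible character $\theta_0$ that extends to $\Aut(S)$ \cite{BCLP}. Choose one member of $\cB$ in each member of $\cA$. Let $\theta\in\Irr(V)$ be $\theta_0$ on the simple factors of the chosen members and trivial elsewhere. As $G\leqslant\Aut(S)\wr\Sym(\cB_e)$, the character $\theta$ has an extension $\hat\theta$ to $N_\theta$. Moreover, $(N_\theta)^\cB\cong\Alt(6)^{|\cA|}$.

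Let $q$ be a prime dividing the order of $x$ on $\cB$, and let $\psi$ be an irreducible character of $(N_\theta)^\cB$ of $q$-defect zero. The character of $N$ induced from $\hat\theta\psi$ is irreducible and vanishes on all conjugates of $x$. This contradiction proves the claim.

Now let $G$ be arbitrary. Since $\R(N)=N\cap\R(G)$, we may assume that $\R(G)=1$. For each minimal normal subgroup $V$, the group $G/\cent GV$ is basic, so $x$ induces an inner automorphism on $V$. Hence $x$ lies in the socle of $G$ and $N$ is semisimple.

Let $T$ be a simple factor of $N$. After conjugating, we may assume that $x$ has a non-trivial coordinate $t$ in $T$. If $T\notin\cE$, take the character of $T$ given by Lemma~\ref{lem:simple}, and use a conjugate of it on each $G$-conjugate of $T$. With the trivial character on the remaining factors, this gives an irreducible character of $N$ vanishing on all conjugates of $x$, a contradiction.
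\end{proof}

\noindent\textbf{Theorem~\ref{thm:main} (3).} \emph{If $x$ is non-vanishing in $G$ and $N=\langle x^G\rangle$, then the Fitting height of $\R(N)$ is bounded by an absolute constant.}
\begin{proof}
The group $\Phi(G)$ is nilpotent and $G/\Phi(G)$ is a subdirect product of basic groups, so we may assume Notation~\ref{not}. If $V$ is non-abelian, then $\R(N)=1$. Let $V$ be abelian, let $R=\R(N)$ and let $R_0$ be the kernel of $R$ on $\cB_e$. Then $R_0/V$ is a subdirect product of copies of $R_0^W$, which is a soluble normal subgroup of $\Pi$. Let $b$ and the subgroups $\Pi_r$ be as in Lemma~\ref{lem:large}.

Suppose first that $N^{\cB_e}=1$, so that $R=R_0$. Fix $r$ and choose $w\in W$ with $\Pi_w\leqslant\Pi_r$. Form a character of $V$ using a conjugate of $w$ on each member of $\cB_e$. Some conjugate of $x$ fixes this character, and so acts on every member of $\cB_e$ as an element of the corresponding copy of $\Pi_r$. As $\Pi_r\trianglelefteq\Pi$, the elements of $N$ with this property form a normal subgroup of $G$. Hence $N^W\leqslant\Pi_r$ for every $r$. By Lemma~\ref{lem:large}~(1), $R$ has Fitting height at most $b+1$.

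Otherwise, let $(\cA,\cB)$ be the first moving pair and let $n$ be its degree. Suppose that $n>n_0$. Since $\kappa(\cB)\geqslant2$ and $n>32$, Lemma~\ref{lem:colour} shows that the corresponding primitive group contains $\Alt(n)$. Lemma~\ref{lem:giant} then gives a natural moving pair of degree $n$. As $N/\R(N)$ is semisimple by part (2), this contradicts Theorem~\ref{thm:natural}~(2).

Thus $n\leqslant n_0$, and $\kappa(\cB)<n$ by Lemma~\ref{lem:colour}. Each member of $\cB$ contains fewer than $n_0$ members of $\cB_e$, so the orbits of $R$ on $\cB_e$ have length less than $n_0^2$. This bounds the Fitting height of $R/R_0$. Also, $\Pi$ has fewer than $n_0$ orbits on $W$, so every $\Pi_r$ has index less than $n_0$. By Lemma~\ref{lem:large}~(1), $R_0^W$ has Fitting height at most $b+n_0$. The Fitting height of $R$ is therefore absolutely bounded.
\end{proof}

\noindent\textbf{Theorem~\ref{thm:A7}.} \emph{If a finite group $G$ has no section isomorphic to $\Alt(7)$, then every non-vanishing element of $G$ lies in $\F(G)$.}
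\begin{proof}
Every member of $\cE$ has a subgroup isomorphic to $\Alt(7)$ \cite{Atlas}. By Theorem~\ref{thm:main}~(2), the normal closure of a non-vanishing element is soluble. By Theorem~\ref{thm:main}~(1), it is nilpotent.
\end{proof}

\end{document}
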